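\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gm}{\ensuremath{\mathcal{G}^-}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ent}{\mathrel{{:}-}}
\newcommand{\cc}{\mathbin{::}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}

\title{A Matiyasevich Theorem for $\lambda$-terms and the Expressive Power\\
of Nominal and Higher-order Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nominal specifications can compare object variables, whereas higher-order
judgments are closed under substitution for them. Gacek translated the former
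into the logic \Gm, leaving open how they relate to the latter and whether the
translation can be reversed. We address both questions through an analogue of
Matiyasevich's theorem for the simply typed $\lambda$-calculus: a relation on
terms is the projection of the solution set of one unification problem exactly
when it is recursively enumerable and closed under substitution for names.
Second-order unknowns suffice for closed first-order trees, third-order unknowns
suffice for ordinary syntax with binders, and both bounds are optimal. It follows
that instantiation, cut and monotonicity characterize higher-order judgments among
the recursively enumerable hypothetical judgments. It also follows that \Gm\ adds
to a single equation exactly one thing, the test that a list consists of distinct
names. No translation back to $\alpha$Prolog has a computable bound on the growth
of derivations.
\end{abstract}

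\section{Introduction}
\label{sec:intro}

Systems with binding are commonly specified in one of two styles. In nominal
logic \cite{pitts03} and $\alpha$Prolog \cite{cheney08}, object variables are
names that a specification may compare and test for freshness. In
$\lambda$Prolog \cite{nadathur88} and LF \cite{harper93}, they are variables of
the metalanguage, and every judgment comes with substitution lemmas. What each
style can express has been debated mostly through examples
\cite{cheney05,crary06}.

Gacek \cite{gacek10} separated higher-order \emph{syntax} from higher-order
\emph{judgments}. He translated $\alpha$Prolog into \Gm, a logic with
$\lambda$-terms and the $\nabla$-quantifier, and so showed that higher-order
syntax loses nothing. For judgments he pointed to an obstruction: a relation
that tells two variables apart cannot be closed under substitution. He gave no
direct connection between nominal specifications and higher-order judgments,
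and he left open a reverse translation for full higher-order abstract syntax.

We show that this obstruction is the only one. Call a relation \emph{stable} if
it is closed under substituting terms for names, and \emph{Diophantine} if it is
defined by one equation between $\lambda$-terms with existentially quantified
unknowns. Our results give the following equalities between classes of relations,
where r.e.\ means recursively enumerable.
\begin{align*}
\text{definable in $\lambda$Prolog}
  &= \text{r.e.\ and stable} = \text{Diophantine},\\
\text{definable in \Gm}
  &= \text{r.e.\ and equivariant}
   = \text{Diophantine with one list of distinct names}.
\end{align*}
The main theorem is the second equality of the first line. It says that
recursion can be eliminated from any higher-order judgment, just as
Matiyasevich's theorem \cite{matiyasevich70} eliminates it from arithmetic. We
prove it with unknowns of the least possible order for the two usual kinds of
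syntax, trees and terms with binders.

A small example shows how an equation can replace a recursion. Lists are
reversed by iterating the rule
$\kw{rev}\,(\kw{cons}\,x\,l)\,k\to\kw{rev}\,l\,(\kw{cons}\,x\,k)$.
With auxiliary symbols $\cc$ and $\kw{end}$, the list $Y$ is the reverse of $X$
exactly when some $F$ satisfies
\begin{multline*}
F\ (\kw{rev}\ [\,]\ Y\cc\kw{end})\ (\lambda x\,l\,k.\,\kw{rev}\,(\kw{cons}\,x\,l)\,k)\\
=\ \kw{rev}\ X\ [\,]\ \cc\ F\ \kw{end}\ (\lambda x\,l\,k.\,\kw{rev}\,l\,(\kw{cons}\,x\,k)).
\end{multline*}
For $X=[a,b]$ one solution is
$F=\lambda h_0h_1.\ h_1\,a\,[b]\,[\,]\cc h_1\,b\,[\,]\,[a]\cc h_0$.
The unknown lists the steps of the computation, and the equation forces each step
to begin where the previous one ended. Two things keep this idea from giving the
optimal order directly. A rule that opens a binder needs a function variable,
which makes $F$ fourth-order. At second order, a rule cannot have variables at
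all. In both cases we succeed by only ever \emph{building} the related terms,
never taking them apart.

Several ingredients come from earlier work. Huet \cite{huet73} and Goldfarb
\cite{goldfarb81} proved third- and second-order unification undecidable.
Goldfarb's encoding, with Matiyasevich's theorem, defines every r.e.\ set of
\emph{numerals}. The device in the example is the shifted pairing of Plaisted
\cite{plaisted95}. Veanes \cite{veanes97} used it with tree automata to represent
r.e.\ sets of \emph{words}, and it entered second-order unification through
\cite{levy00,ganzinger00}. These results concern encodings of the data, while
ours concern the terms themselves, with their branching, binders and free names.
Statman studied the sets described by equations between closed terms, both typed
\cite{statman81} and untyped \cite{statman89}. We claim no priority for the
special case of closed, constant-free terms with no bound on the order, which may
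be known from that line of work. The use of auxiliary predicates to capture r.e.\
sets goes back to \cite{craig58,tarnlund77}, and the elimination of inequality
from homomorphism-closed Datalog programs \cite{feder03} is a relative of
Corollary~\ref{cor:direct}.

Our results concern what can be defined. They do not say that the resulting
equations are natural or convenient to execute. In particular, these equations lie
outside the pattern fragment, into which nominal unification translates
\cite{levy12}.

Section~\ref{sec:prelim} fixes the languages, Section~\ref{sec:translation} gives
the translation into equations, and Section~\ref{sec:order} settles the order of
the unknowns. Sections~\ref{sec:nominal} and~\ref{sec:hoj} treat nominal
specifications and higher-order judgments. Section~\ref{sec:conc} concludes.

\section{Terms, Equations, and the Logic \Gm}
\label{sec:prelim}

We fix finitely many base types, a finite signature $\Sigma$ of simply typed
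constants, and a finite, possibly empty, set of \emph{nominal types}. Each nominal
type has infinitely many \emph{names}. Terms are kept in $\beta\eta$-long form,
and substitution includes normalization. A term is \emph{ground} if it has no free
variables, and \emph{closed} if it has no names either. If there are names, we
assume that some base type has a ground term, and we call that type $\iota$.
Otherwise $\iota$ is any base type.

Base types have order $1$, and $\sigma_1\to\cdots\to\sigma_r\to b$ has order one
more than the largest order of a $\sigma_i$. Thus
$\kw{app}:tm\to tm\to tm$ has order $2$ and $\kw{lam}:(tm\to tm)\to tm$ has
order $3$.

A \emph{relation} is a set of tuples of ground terms of fixed types
$\tau_1,\ldots,\tau_k$. An \emph{instantiation} simultaneously replaces finitely
many names by ground terms of the same types. We write $R^*$ for the set of all
instantiations of tuples in $R$. The relation $R$ is \emph{stable} if $R^*=R$,
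and \emph{equivariant} if it is closed under type-preserving permutations of
names. Every relation on closed terms is stable.

A relation $R$ is \emph{Diophantine} if there are terms $s,u$ over $\Sigma$,
without names and with free variables among $\vec X,\vec Y$, such that
\[
\vec t\in R\quad\text{iff}\quad
s[\vec t/\vec X,\vec v/\vec Y]=u[\vec t/\vec X,\vec v/\vec Y]
\text{ for some ground }\vec v.
\]
We call $\vec X$ the \emph{parameters} and $\vec Y$ the \emph{unknowns}. A
Diophantine relation is r.e. It is also stable, because an instantiation maps
solutions to solutions.

We will write equations with \emph{auxiliary symbols} $\vec d$ and say which of
them each unknown may contain. This is shorthand for raising \cite{miller92}. An
unknown $Y$ that may contain $\vec d_Y$ is replaced by $Y'\,\vec d_Y$, and both
sides of the equation are prefixed with $\lambda\vec d$. The result is an equation
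over $\Sigma$ alone. If $Y$ has order at most $n$ and the symbols $\vec d_Y$ have
order at most $n-1$, then $Y'$ has order at most $n$.

The formulas of \Gm\ \cite{gacek10} are built from $\top$, atoms and equations by
$\land$, $\lor$, $\exists$ and $\nabla$. A specification is a finite set of
clauses $\forall\vec x.[(\nabla\vec z.\,p\,\vec u)\triangleq B]$ without names.
The goals $\top$ and $t=t$ are axioms, and $\land$, $\lor$, $\exists$ have their
usual right rules. The goal $\nabla x.B$ follows from $B[a/x]$, where $a$ is a
name not occurring in $B$. Given the clause above, $p\,\vec u\theta$ follows from
$B\theta$ if $\theta$ maps $\vec z$ to distinct names that do not occur in
$\vec x\theta$. The \emph{size} of a derivation is its number of rule instances.

A specification may introduce predicates, new base types, and constants whose
result type is new. This adds no terms at the old types. It \emph{defines} $R$ if,
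for a designated predicate $p$, the goal $p\,\vec t$ is derivable exactly when
$\vec t\in R$. By Gacek's translation, every relation defined by an
$\alpha$Prolog program is defined in \Gm, reading name-abstractions as
$\lambda$-abstractions.

Finally, we use pattern rewrite systems \cite{mayr98}. A rule $l\to r$ has base
type, the free variables of $r$ occur in $l$, and $l$ is a higher-order pattern
headed by a constant. A system is \emph{orthogonal} if it is left-linear and its
left sides do not overlap. We need three standard facts.
\begin{enumerate}
\item[(F1)] Orthogonal pattern rewrite systems are confluent \cite{mayr98}.
\item[(F2)] Convertibility $\leftrightarrow^*$ coincides with provable equality
from the rules. In particular, substituting convertible terms into a term gives
convertible results \cite{mayr98}.
\item[(F3)] Every computable function between ground first-order constructor terms
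is computed by a finite orthogonal first-order constructor system, obtained by
simulating a Turing machine \cite{terese03}.
\end{enumerate}

\section{The Translation}
\label{sec:translation}

\begin{theorem}
\label{thm:main}
Let $n\ge3$. Suppose that the constants of $\Sigma$ and the types $\tau_i$ have
order at most $n$, and the nominal types have order at most $n-2$. From an
enumeration of a relation $R$ one can compute an equation that defines $R^*$ and
has two unknowns, both of order at most $n$. Hence a relation is Diophantine if
and only if it is r.e.\ and stable.
\end{theorem}

For the usual encodings of syntax, with binders such as $\kw{lam}$ and names of
base type, we have $n=3$. The proof first expresses reachability by an equation,
and then gives a rewrite system that generates $R^*$.

\subsection{Rewriting as one equation}

Let $\cR$ be an orthogonal system with rules $l_i\to r_i$ for $1\le i\le q$. Let
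$L_i$ and $R_i$ be $l_i$ and $r_i$ abstracted over the free variables of $l_i$.
Take new symbols $\cc\,:\iota\to\iota\to\iota$, associating to the right, and
$\kw{end}:\iota$.

\begin{lemma}
\label{lem:shift}
Let $s,t$ be ground terms of type $\iota$ without the new symbols, and let $t$ be
$\cR$-normal. Then $s\to^*_{\cR}t$ if and only if some ground $F$ satisfies
\begin{equation}
\label{eq:shift}
F\ (t\cc\kw{end})\ L_1\cdots L_q\ =\ s\cc F\ \kw{end}\ R_1\cdots R_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $L_0=t\cc\kw{end}$ and $R_0=\kw{end}$. For a term $M$ with free variables among
$h_0,\ldots,h_q$, write $M[L]$ and $M[R]$ for the results of substituting the
$L_i$, respectively the $R_i$, for the $h_i$. For $F=\lambda\vec h.M$, equation
\eqref{eq:shift} reads $M[L]=s\cc M[R]$.

Suppose $s=s_0\to\cdots\to s_m=t$. If the step from $s_j$ contracts $l_i\theta$,
let $M_j$ be $s_j$ with this redex replaced by $h_i\,(\vec x\theta)$, where
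$\vec x$ are the variables of $l_i$. Then $M_j[L]=s_j$ and $M_j[R]=s_{j+1}$. So
$M=M_0\cc\cdots\cc M_{m-1}\cc h_0$ is a solution.

For the converse, let $\cR^+$ be $\cR$ with the rule $L_0\to R_0$ added, names
being treated as constants. This system is orthogonal, since $t$ is normal and
$\cc$ is new. We show by induction on $M$ that, for every ground $s'$, the
equation $M[L]=s'\cc M[R]$ implies $s'\leftrightarrow^*t$ in $\cR^+$.

The head of $M[L]$ is $\cc$, and no $l_i$ has this head. So $M$ is $h_0$ or has
the form $M_1\cc M'$. In the first case $s'=t$. In the second case
\[
M_1[L]=s'\qquad\text{and}\qquad M'[L]=M_1[R]\cc M'[R].
\]
Then $s'\leftrightarrow^*M_1[R]$ by (F2), and $M_1[R]\leftrightarrow^*t$ by
induction.

By (F1), $s$ therefore reduces to the normal term $t$ in $\cR^+$. The symbol $\cc$
does not occur in $s$ and no rule introduces it, so the reduction uses only $\cR$.
\end{proof}

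\subsection{A generator for terms}

We first make a tuple into one term of base type. Write
$\tau_i=\vec\sigma_i\to b_i$. Take distinct auxiliary symbols $\vec y_i$ of types
$\vec\sigma_i$ and a symbol $\kw{tup}:b_1\to\cdots\to b_k\to\iota$, and put
\[
\langle\vec t\,\rangle=\kw{tup}\ (t_1\,\vec y_1)\cdots(t_k\,\vec y_k).
\]
Let $\Sigma^+$ be $\Sigma$ with these symbols added. Let $\cS$ be the finite set
of types of order at most $n-2$ that occur within a nominal type or the type of a
symbol of $\Sigma^+$. Every name and every bound variable of
$\langle\vec t\,\rangle$ has its type in $\cS$. Indeed, a bound variable has order
at least two less than the head whose argument binds it.

We use the following auxiliary \emph{constructors}, for $c\in\Sigma^+$ and
$\sigma\in\cS$. Here $r$ is the number of arguments of $c$ or of $\sigma$.
\begin{gather*}
\kw{zero},\kw{nil}:\iota\qquad
\kw{suc},\kw{go},\kw{body},\kw{decl}_\sigma:\iota\to\iota\qquad
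\kw{push}_\sigma:\sigma\to\iota\to\iota\\
\kw{con}_c:\iota^r\to\iota\qquad
\kw{var}_\sigma:\iota^{r+1}\to\iota
\end{gather*}
We write $\num m$ for $\kw{suc}^m\,\kw{zero}$.

Let $v=\lambda x_1\ldots x_p.\,h\,v_1\cdots v_r$ be a term whose names and free
variables occur in a list $\Delta$, and let $\Delta'=x_p,\ldots,x_1,\Delta$. The
\emph{code} of $v$ is the first-order term
\[
\code v_\Delta=
\begin{cases}
\kw{con}_h\ \code{v_1}_{\Delta'}\cdots\code{v_r}_{\Delta'}
  &\text{if }h\in\Sigma^+,\\
\kw{var}_\sigma\ \num i\ \code{v_1}_{\Delta'}\cdots\code{v_r}_{\Delta'}
  &\text{if $h:\sigma$ is entry $i$ of $\Delta'$, counting from $0$.}
\end{cases}
\]
A tuple $\vec t$ with names $a_1:\nu_1,\ldots,a_j:\nu_j$, in order of first
occurrence, has the code
\[
\kw{decl}_{\nu_1}(\cdots(\kw{decl}_{\nu_j}
 (\kw{body}\ \code{\langle\vec t\,\rangle}_{a_j,\ldots,a_1}))).
\]
Since $R$ is r.e., there is a total computable function $e$ on numerals whose
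values are the codes of the tuples in $R$ and possibly $\kw{nil}$. By (F3) we have
orthogonal first-order rules, over further auxiliary symbols, with
$\kw{enum}\ \num m\to^*e(\num m)$.

The system $\cR$ consists of these rules and those of Figure~\ref{fig:gen}. The
figure uses new symbols $\kw{run}:\iota^2\to\iota$, $\kw{load}:\iota^3\to\iota$,
$\kw{gen}_b:\iota^2\to b$ and $\kw{get}_\sigma:\iota^2\to\sigma$. For
$\rho=\sigma_1\to\cdots\to\sigma_p\to b$ it uses the abbreviation
\[
\{C,E\}_\rho=\lambda x_1\ldots x_p.\ \kw{gen}_b\ C\
 (\kw{push}_{\sigma_p}x_p\,(\cdots(\kw{push}_{\sigma_1}x_1\,E))).
\]
A symbol is \emph{defined} if it heads the left side of a rule. Each left side is
a defined symbol applied to linear constructor patterns, and no two left sides
unify. So $\cR$ is orthogonal.

\begin{figure}[t]
\begin{align*}
\kw{run}\ I\ (\kw{suc}\ W)&\to\kw{run}\ (\kw{suc}\ I)\ W\\
\kw{run}\ I\ (\kw{go}\ W)&\to\kw{load}\ (\kw{enum}\ I)\ W\ \kw{nil}\\[3pt]
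\kw{load}\ (\kw{decl}_\sigma\,C)\ (\kw{push}_\sigma\,U\,W)\ E
  &\to\kw{load}\ C\ W\ (\kw{push}_\sigma\,U\,E)\\
\kw{load}\ (\kw{body}\ C)\ W\ E&\to\kw{gen}_\iota\ C\ E\\[3pt]
\kw{gen}_b\ (\kw{con}_c\,C_1\cdots C_r)\ E
  &\to c\ \{C_1,E\}_{\rho_1}\cdots\{C_r,E\}_{\rho_r}\\
\kw{gen}_b\ (\kw{var}_\sigma\,I\,C_1\cdots C_r)\ E
  &\to\kw{get}_\sigma\ I\ E\ \{C_1,E\}_{\rho_1}\cdots\{C_r,E\}_{\rho_r}\\[3pt]
\kw{get}_\sigma\ \kw{zero}\ (\kw{push}_\sigma\,U\,E)\ \vec Z&\to U\ \vec Z\\
\kw{get}_\sigma\ (\kw{suc}\ I)\ (\kw{push}_{\sigma'}\,U\,E)\ \vec Z
  &\to\kw{get}_\sigma\ I\ E\ \vec Z
\end{align*}
\caption{The generator. Here $\sigma,\sigma'\in\cS$ and $c\in\Sigma^+$. In the
rules for $\kw{gen}_b$, the type of $c$, respectively the type $\sigma$, is
$\rho_1\to\cdots\to\rho_r\to b$.}
\label{fig:gen}
\end{figure}

For example, the rule for $\kw{lam}$ is
\[
\kw{gen}_{tm}\ (\kw{con}_{\kw{lam}}\,C)\ E\ \to\
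\kw{lam}\ \lambda x.\,\kw{gen}_{tm}\ C\ (\kw{push}_{tm}\,x\,E).
\]
It creates a binder although both of its variables have base type. No rule has a
variable standing for the body of a binder, and this is what saves an order.

\subsection{Correctness}

\begin{lemma}
\label{lem:decode}
Let $v:\rho$ be a subterm of some $\langle\vec t\,\rangle$, with its names and
free variables in $\Delta=z_0,\ldots,z_{j-1}$. Let
$E=\kw{push}\,u_0\,(\cdots(\kw{push}\,u_{j-1}\,\kw{nil}))$, where $u_i$ has the
type of $z_i$. Then $\{\code v_\Delta,E\}_\rho\to^*v[\vec u/\vec z]$.
\end{lemma}

\begin{proof}
By induction on $v=\lambda x_1\ldots x_p.\,h\,v_1\cdots v_r$. Under the binders,
the environment is an extension $E'$ of $E$ that matches $\Delta'$ and gives each
$x_i$ itself as value. Apply the appropriate rule for $\kw{gen}$. By induction,
each argument $\{\code{v_l}_{\Delta'},E'\}$ reduces to $v_l[\vec u/\vec z]$. If
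$h\in\Sigma^+$ we are done. Otherwise $h$ is entry $i$ of $\Delta'$, and $i+1$
steps for $\kw{get}$ apply the corresponding entry of $E'$ to the reduced
arguments.
\end{proof}

Call a ground term of type $\iota$ a \emph{seed} if its only auxiliary symbols are
$\kw{suc}$, $\kw{go}$, $\kw{nil}$ and the $\kw{push}_\sigma$.

\begin{lemma}
\label{lem:gen}
A tuple $\vec t$ is in $R^*$ if and only if
$\kw{run}\ \kw{zero}\ W\to^*_{\cR}\langle\vec t\,\rangle$ for some seed $W$.
\end{lemma}

\begin{proof}
Suppose $\vec t=\vec p\,[\vec u/\vec a]$, where $\vec p\in R$ has names
$a_1,\ldots,a_j$ and code $e(\num m)$. Take
\[
W=\kw{suc}^m(\kw{go}\,(\kw{push}\,u_1\,(\cdots(\kw{push}\,u_j\,W'))))
\]
with $W'=\kw{nil}$. The rules for $\kw{run}$ and $\kw{load}$, followed by
Lemma~\ref{lem:decode}, give the required reduction.

Conversely, let $W$ be a seed with
$\kw{run}\ \kw{zero}\ W\to^*\langle\vec t\,\rangle$. The right side is normal, so
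by confluence it is the only normal form of the left side. Follow the same
reduction as above. A seed contains no defined symbol. Hence this reduction stops
at a normal form headed by $\kw{run}$ or $\kw{load}$, unless $W$ has the displayed
shape, $e(\num m)$ codes some $\vec p\in R$, and the types of the $u_i$ match the
names of $\vec p$. Since $\langle\vec t\,\rangle$ is headed by $\kw{tup}$, all of
these conditions hold.

The reduction then ends in $\langle\vec p\,\rangle[\vec u/\vec a]$, which has no
defined symbols and so equals $\langle\vec t\,\rangle$. The $u_i$ do not contain
the symbols $\vec y_1,\ldots,\vec y_k$, so $\vec t=\vec p\,[\vec u/\vec a]$.

The $u_i$ may still contain auxiliary constructors. If $j>0$ there are names, so
$\iota$ has a ground term $w$ over $\Sigma$. Replace each constructor by the
constant function with value $w$. This leaves $\vec t$ and $\vec p$ unchanged and
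turns $[\vec u/\vec a]$ into an instantiation. Thus $\vec t\in R^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the equation
\[
F\ (\langle\vec X\rangle\cc\kw{end})\ L_1\cdots L_q\ =\
\kw{run}\ \kw{zero}\ W\ \cc\ F\ \kw{end}\ R_1\cdots R_q,
\]
where $W$ may contain the auxiliary symbols allowed in a seed and $F$ may contain
all of them. By Lemmas~\ref{lem:shift} and~\ref{lem:gen} it defines $R^*$.

Every rule variable has order at most $n-2$, so every $L_i$ and $R_i$ has order at
most $n-1$. Every auxiliary symbol has order at most $n-1$ as well. After raising,
$F$ and $W$ therefore have order at most $n$. The constants of $\Sigma$, which may
have order $n$, are never passed as arguments. The last sentence of the theorem
follows because Diophantine relations are r.e.\ and stable.
\end{proof}

\section{The Order of the Unknowns}
\label{sec:order}

An equation with only first-order unknowns defines a decidable relation, so order
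$2$ is the least one can hope for. We show that it is attained for trees and that
it is not attained in the presence of binders.

\subsection{First-order syntax}

Throughout this subsection there is one base type and there are no names. All
constants take arguments of base type, and they include a nullary constant $e$ and
a constant $g$ of arity at least two. Some such hypothesis is to be expected,
since monadic second-order unification is decidable \cite{farmer88}.

\begin{theorem}
\label{thm:second}
Every r.e.\ relation on ground terms of base type is defined by an equation with
two unknowns of order $2$.
\end{theorem}

We may use only auxiliary symbols of base type, which we call \emph{markers}, and
only rewrite rules without variables. Write $x\cdot y$ for $g\,x\,y\,e\cdots e$.
The following lemma adapts a construction of \cite{levy00,ganzinger00}.

\begin{lemma}
\label{lem:regular}
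Let $\cL$ be a regular set of terms over $\Sigma$ and finitely many markers. For
terms $s$ over these symbols, the condition $s\in\cL$ is expressed by an equation
with one additional unknown of order $2$.
\end{lemma}

\begin{proof}
Take a nondeterministic bottom-up automaton for $\cL$ with one final state $q_f$.
Regard its states as new markers and its transitions as ground rules $l_i\to r_i$
for $i\ge1$. Then $s\in\cL$ if and only if $s\to^*q_f$. With two more markers $\#$
and $\kw{end}$, put
\[
x\cc y=g\ (g\ \#\ x\ \#\cdots\#)\ y\ \#\cdots\#,\qquad
l_0=q_f\cc\kw{end},\qquad r_0=\kw{end}.
\]
The equation is $G\,\vec l=s\cc G\,\vec r$, where $G$ may contain all markers. A
reduction $s\to^*q_f$ gives a solution as in Lemma~\ref{lem:shift}.

Conversely, we show by induction on $M$ that $M[l]=s'\cc M[r]$ implies
$s'\to^*q_f$ for every $s'$ without $\#$. Among the $l_i$, only $l_0$ contains
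$\#$. So if $M$ is a variable, it is $h_0$ and $s'=q_f$. Suppose $M$ is not a
variable. No $l_i$ is equal to $\#$ or has $\#$ as its first argument, so $M$ has
the form $M_1\cc M'$. Then
\[
M_1[l]=s'\qquad\text{and}\qquad M'[l]=M_1[r]\cc M'[r].
\]
As $s'$ has no $\#$, the term $M_1$ contains neither $\#$ nor $h_0$. Hence
$s'\to^*M_1[r]$, and $M_1[r]$ has no $\#$. The induction hypothesis applies to
$M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Coding a tuple as $t_1\cdot(\cdots\cdot t_k)$, we may assume that $R$ is a set of
terms. Their prefix notations form an r.e.\ language. So there is a
nondeterministic machine with two stacks and an output tape that prints exactly
this language on its runs from state $p_0$ to state $p_f$, starting and ending
with empty stacks. An instruction $\delta$ changes the state, pushes, pops or
skips on each stack, and prints at most one symbol of $\Sigma$.

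Use the states and stack symbols as markers, together with $\Box$, $\circ$ and
$\kw{end}$. Represent the stack $\gamma_1\ldots\gamma_m$, with top $\gamma_m$, by
$\gamma_1\cdot(\cdots(\gamma_m\cdot\Box))$. Represent the output by a tree with
holes $\circ$. Initially the tree is $\circ$, and printing $f$ replaces the
leftmost hole by $f\circ\cdots\circ$. A sequence of printed symbols leads to the
hole-free tree $t$ exactly when it is the prefix notation of $t$. A configuration
is a term $p\cdot(S_1\cdot(S_2\cdot T))$. Put
\[
c_0=p_0\cdot(\Box\cdot(\Box\cdot\circ)),\qquad
c_X=p_f\cdot(\Box\cdot(\Box\cdot X)).
\]
Then $t\in R$ exactly when $c_t$ is reachable from $c_0$.

Each instruction $\delta$ has ground rules $l_{\delta,j}\to r_{\delta,j}$. Rule
$0$ is its change of state $p\to p'$. Rules $1$ and $2$ are $\Box\to\gamma\cdot\Box$,
$\gamma\cdot\Box\to\Box$ or $\Box\to\Box$, according to its action on each stack.
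If $\delta$ prints $f$, rule $3$ is $\circ\to f\circ\cdots\circ$. Take a new marker
$h_{\delta,j}$ for each rule, and one more marker $h_*$ with
$l_*=c_X\cdot\kw{end}$ and $r_*=\kw{end}$.

A \emph{step term} for $\delta$ is a term
$h_{\delta,0}\cdot(S_1\cdot(S_2\cdot T))$ such that:
\begin{itemize}
\item $S_j$ has the form $\gamma_1\cdot(\cdots(\gamma_m\cdot h_{\delta,j}))$ with
$m\ge0$;
\item $T$ is a tree over $\Sigma$ and $\circ$, except that if $\delta$ prints, then
$T$ also has exactly one occurrence of $h_{\delta,3}$, to the left of every $\circ$.
\end{itemize}
The pairs $(M[l],M[r])$ for step terms $M$ are exactly the moves between
configurations. The set $\cL$ of all terms
$M_0\cdot(\cdots(M_{m-1}\cdot h_*))$, with each $M_i$ a step term, is regular.

Let $F$ be an unknown that may contain all these markers except the $h$'s, and
require
\[
F\,\vec h\in\cL\qquad\text{and}\qquad F\,\vec l=c_0\cdot F\,\vec r .
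\]
The first condition says that the body of $F$ is a list of step terms
$M_0,\ldots,M_{m-1}$. The second then says that
\[
M_0[l]=c_0,\qquad M_{i+1}[l]=M_i[r]\quad(i<m-1),\qquad c_X=M_{m-1}[r].
\]
(For $m=0$ it says $c_X=c_0$, which is impossible.) So the two conditions are
solvable exactly when $X\in R$. Lemma~\ref{lem:regular} turns the first into an
equation, and the two equations are joined into one by $\cdot$. Raising over
markers keeps both unknowns at order $2$.
\end{proof}

\subsection{Syntax with binders}

Now let $\Sigma=\{\kw{app},\kw{lam}\}$. Let $D$ be the decidable set of the closed
terms
\[
t_m=\kw{lam}\,\lambda x_1.\cdots\kw{lam}\,\lambda x_m.\
\kw{app}\,x_1\,(\kw{app}\,x_2\,(\cdots(\kw{app}\,x_{m-1}\,x_m))),\qquad m\ge2.
\]
By Theorem~\ref{thm:main}, $D$ is defined by an equation with third-order unknowns.

\begin{theorem}
\label{thm:lower}
No equation with unknowns of order at most $2$ defines $D$.
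\end{theorem}

\begin{proof}
A position in a term is a sequence of argument numbers, with $\lambda$'s ignored.
The \emph{trace} of $\kw{lam}\,\lambda x.B$ is the set of positions of $B$ at which
$x$ occurs. For a set $S$ of positions, let $\varepsilon_S$ act on terms as
follows: simultaneously for all subterms $\kw{lam}\,\lambda x.B$ with trace $S$,
it replaces the occurrences of $x$ by $I=\kw{lam}\,\lambda y.y$.

If the variables $\vec z$ have base type, then
\begin{equation}
\label{eq:commute}
\varepsilon_S(M[\vec v/\vec z])=\varepsilon_S(M)[\varepsilon_S(\vec v)/\vec z].
\end{equation}
To see this, note that the substitution only replaces leaves and captures no
variable. So every binder of $M$, and every copy of a binder of $\vec v$, keeps
its trace.

Suppose that $s=u$ defines $D$ with unknowns of order at most $2$, and that $s$
and $u$ together have $N$ occurrences of $\kw{lam}$. Let $m=N+2$, and let $\theta$
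be a solution with $X\theta=t_m$. For $i<m$, the binder of $x_i$ in $t_m$ has
trace $\{1^{m-i}2^{i-1}1\}$. These $N+1$ traces are distinct. So one of them, $S$,
is not the trace of $v\theta$ for any subterm $v$ of $s$ or $u$ headed by
$\kw{lam}$.

Let $\theta'$ be obtained by applying $\varepsilon_S$ to the values of $\theta$. We
claim that $\varepsilon_S(v\theta)=v\theta'$ for every subterm $v$ of $s$ or $u$,
by induction on $v$. If the head of $v$ is $\kw{app}$ or a bound variable, this is
immediate. If it is $\kw{lam}$, it follows from the choice of $S$. If it is $X$ or
an unknown, its arguments have base type, and \eqref{eq:commute} applies.

Thus $s\theta'=u\theta'$, and so $\varepsilon_S(t_m)\in D$. But
$\varepsilon_S(t_m)$ has $I$ as an argument of $\kw{app}$, which no member of $D$
does.
\end{proof}

\section{Nominal Specifications}
\label{sec:nominal}

An equation cannot tell names apart. One fixed predicate supplies all that is
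missing. Add a base type of lists with constants $\kw{emp}$ and $\kw{add}_\nu$,
one for each nominal type $\nu$, and define
\[
\kw{names}\ \kw{emp}\triangleq\top,\qquad
\forall L.[(\nabla x.\,\kw{names}\ (\kw{add}_\nu\,x\,L))\triangleq\kw{names}\ L].
\]
This predicate holds exactly of the lists of pairwise distinct names.

\begin{theorem}
\label{thm:nominal}
The following are equivalent for a relation $R$.
\begin{enumerate}
\item[(a)] $R$ is defined in \Gm.
\item[(b)] $R$ is r.e.\ and equivariant.
\item[(c)] $R$ is defined by the clauses for $\kw{names}$ and one clause
$\forall\vec X.[\,p\,\vec X\triangleq\exists L,W,F.\ \kw{names}\ L\land s=u\,]$.
\end{enumerate}
In (c), a tuple of $R$ with $j$ distinct names has a derivation of size $O(1+j)$.
This bound cannot be improved in general. The conjunct $\kw{names}\ L$ can be
dispensed with if and only if $R$ is stable.
\end{theorem}

\begin{proof}
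Derivations can be enumerated and are preserved by permutations, so (a) implies
(b). Clearly (c) implies (a).

Assume (b). Let $Q$ consist of the tuples $(L,\vec t\,)$ where $\vec t\in R$ and
$L$ lists the names of $\vec t$ without repetition. Let $s=u$ define $Q^*$, by
Theorem~\ref{thm:main}. Every $\vec t\in R$ then has a derivation of the stated
size. Conversely, suppose $(L',\vec t\,')=(L,\vec t\,)\theta$ with
$(L,\vec t\,)\in Q$, and suppose that $L'$ is a list of distinct names. Then
$\theta$ maps the names of $\vec t$ injectively to names. So $\vec t\,'$ is a
permuted copy of $\vec t$, and it lies in $R$.

For the lower bound, take any specification that defines the relation
$\kw{names}$ itself. Call a name \emph{marked} in a derivation if it instantiates
a $\nabla$-bound variable, in a goal or in the head of a clause. A derivation of
size $N$ marks $O(N)$ names. Suppose the derived list contained two unmarked names
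$a,b$ of the same type. Replace $b$ by $a$ throughout the derivation. This
preserves equations. It also preserves the side conditions, which concern only the
occurrences of marked names. We would obtain a derivation for a list with a
repetition. So all but one name of each type in the list are marked, and
$N=\Omega(j)$.

The last statement is Theorem~\ref{thm:main}.
\end{proof}

Combined with Gacek's translation, this puts every $\alpha$Prolog program into the
form (c). In the opposite direction, no comparable control over derivations is
possible, even for clauses with variables of order $2$.

We use the fact that it is decidable whether a ground goal has an $\alpha$Prolog
derivation of a given size. There are finitely many choices of rules and clauses,
and each gives a finite set of nominal constraints, whose satisfiability is
decidable \cite{cheney08,cheney10}.

\begin{theorem}
\label{thm:reverse}
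For every computable $f$ there is a decidable set $S$ of numerals with the
following properties.
\begin{enumerate}
\item[(a)] One nonrecursive \Gm\ clause, with quantified variables of order at
most $2$, defines $S$ by derivations of size $4$.
\item[(b)] For every $\alpha$Prolog program defining $S$, infinitely many
$\num m\in S$ have no derivation of size at most $f(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use a signature with $\kw{zero}$, $\kw{suc}$ and a binary constant. Effectively
list the $\alpha$Prolog programs with designated predicate $p$ as
$P_0,P_1,\ldots$, so that each appears infinitely often. Put $\num m\in S$ if
$P_m$ has no derivation of $p(\num m)$ of size at most $f(m)$. This set is
decidable, so Theorem~\ref{thm:second} gives a clause
$p\,X\triangleq\exists F,G.\ s=u$ as required in (a).

Suppose $P$ defines $S$ and $P=P_m$. If $\num m\notin S$, then $P$ derives
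$p(\num m)$, a contradiction. So $\num m\in S$, and by the definition of $S$ every
derivation of $p(\num m)$ from $P$ has size greater than $f(m)$.
\end{proof}

Since $S$ consists of numerals, Goldfarb's encoding would also give a clause with
derivations of bounded size. The same link between second-order unification and
the length of proofs appears in \cite{krajicek88}.

\section{Higher-order Judgments}
\label{sec:hoj}

We use the fragment of $\lambda$Prolog considered in \cite{gacek10}. A program $P$
is a finite set of clauses $A\ent G$. Goals are built from $\top$ and atoms by
$\land$, $\lor$, $\forall$ and implications with atomic antecedents. Clause
variables may have any simple type not involving the type of formulas. We write
$\Gamma\vdash_PA$ if the ground atom $A$ is derivable from the finite set $\Gamma$
of ground atoms.

Fix a finite set $\Pi$ of predicates over $\Sigma$. A \emph{hypothetical judgment}
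is any relation $\Gamma\vdash A$ between finite sets of ground $\Pi$-atoms and
ground $\Pi$-atoms. It is \emph{structural} if it has the following properties.
\begin{description}
\item[Hypothesis.] If $A\in\Gamma$ then $\Gamma\vdash A$.
\item[Instantiation.] If $\Gamma\vdash A$ then $\Gamma\theta\vdash A\theta$ for
every instantiation $\theta$.
\item[Cut.] If $\Gamma\vdash B$ and $\Gamma,B\vdash A$ then $\Gamma\vdash A$.
\item[Monotonicity.] If $\Gamma\vdash A$ and $\Gamma\subseteq\Gamma'$ then
$\Gamma'\vdash A$.
\end{description}
Every $\vdash_P$ is structural. The first property is a rule of the logic, and the
other three are Lemmas 10--12 of \cite{gacek10}. We now prove the converse.

\begin{theorem}
\label{thm:hoj}
A hypothetical judgment is the restriction of some $\vdash_P$ to $\Pi$-atoms if
and only if it is r.e.\ and structural.
\end{theorem}

\begin{proof}
Only sufficiency remains. Add base types of atoms and of lists, list constructors
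$[\,]$ and $\kw{cons}$, and for each $p\in\Pi$ a constant $\dot p$ with the same
argument types. Write $\dot A$ for the term that represents the atom $A$. The
relation
\[
\{([\dot B_1,\ldots,\dot B_m],\dot A)\mid\{B_1,\ldots,B_m\}\vdash A\}
\]
is r.e., and it is stable by Instantiation. By Theorem~\ref{thm:main} it is
defined by an equation $s(L,Z)=u(L,Z)$ with unknowns $W,F$. Let $P$ consist of the
following clauses, for all $p\in\Pi$.
\begin{align*}
\kw{eq}\ V\ V&\ent\top\\
\kw{all}\ [\,]&\ent\top\\
\kw{all}\ (\kw{cons}\ (\dot p\,\vec X)\ L)&\ent p\,\vec X\land\kw{all}\ L\\
p\,\vec X&\ent\kw{eq}\ s(L,\dot p\,\vec X)\ u(L,\dot p\,\vec X)\land\kw{all}\ L
\end{align*}

If $\Gamma\vdash A$, use the last clause with $L$ listing $\Gamma$, and prove each
member of $L$ as a hypothesis. This gives $\Gamma\vdash_PA$.

Conversely, we argue by induction on a derivation of $\Gamma\vdash_PA$. If $A$ is
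used as a hypothesis, then $\Gamma\vdash A$ by Hypothesis. Otherwise the last
clause is used with some $L=[\dot B_1,\ldots,\dot B_m]$. The equation holds, so
$\{B_1,\ldots,B_m\}\vdash A$. Each $B_i$ has a smaller derivation from $\Gamma$,
so $\Gamma\vdash B_i$ by induction. Monotonicity and $m$ uses of Cut give
$\Gamma\vdash A$.
\end{proof}

A program \emph{defines} the relation $\{\vec t\mid\emptyset\vdash_Pp\,\vec t\,\}$.
For such relations we obtain the direct connection with nominal specifications.

\begin{corollary}
\label{cor:direct}
A relation is defined by a $\lambda$Prolog program if and only if it is r.e.\ and
stable, and two nonrecursive clauses then suffice. From a \Gm\ specification or an
$\alpha$Prolog program defining $R$, one can compute a $\lambda$Prolog program
defining $R^*$. This is the least relation containing $R$ that $\lambda$Prolog
can define.
\end{corollary}

\begin{proof}
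A relation defined by a program is r.e., and it is stable by Instantiation. Given
an enumeration of $R$, let $s=u$ define $R^*$ by Theorem~\ref{thm:main}, and take
the clauses $\kw{eq}\ V\ V\ent\top$ and $p\,\vec X\ent\kw{eq}\ s\ u$. Every stable
relation containing $R$ contains $R^*$.
\end{proof}

Gacek's example of inequality between $\lambda$-terms shows both sides of this
criterion. On open terms it relates two distinct names, so it is not stable and no
program defines it by the judgment $\emptyset\vdash_Pp\,\vec t$. On closed terms it
is stable, as is every relation, and a single third-order equation defines it. For
the name types of $\alpha$Prolog, which contain nothing but names, the criterion
is simply that the relation survives the identification of names.

\section{Conclusions and Future Work}
\label{sec:conc}

The languages compared here now have exact descriptions. Higher-order judgments
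define what a single unification problem defines, namely the r.e.\ relations closed
under substitution. The logic \Gm, and with it every $\alpha$Prolog program, needs
one further predicate, which checks that the names in a list are distinct. Thus
the substitution lemmas that make higher-order judgments convenient are also their
only limit on expressiveness. The cost of the extra predicate is linear in the
number of free names, and all other recursion can be absorbed into an equation.

We have proved the order of the unknowns optimal only for first-order syntax and
for ordinary binders. We do not know whether order $n$ is necessary in
Theorem~\ref{thm:main} when $n\ge4$. It would also be interesting to describe
exactly the relations on terms with binders that second-order equations define.
The proof of Theorem~\ref{thm:lower} gives a necessary condition.

Theorem~\ref{thm:reverse} rules out an efficient reverse translation for \Gm\ as a
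whole, but it relies on unknowns that an interpreter would have to guess. It leaves
open the well-moded specifications, which match their inputs against patterns and
use substitution only to build outputs. We have not determined whether
$\alpha$Prolog simulates these with polynomial overhead. The difficulty is testing
equality of terms in which both substitutions and their arguments are shared. Even
without binders, this is the equality problem for nonlinear straight-line tree
grammars, for which the best upper bound we know is polynomial space
\cite{busatto08}.

\end{document}
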